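\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\VC}{\mathcal{V}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Level monomial almost complete intersections]{Level monomial almost complete intersections, Wronskians, and plane cubics}
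\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Migliore, Mir\'o-Roig, and Nagel predicts which of the algebras $K[x,y,z]/(x^{\al+t},y^{\be+t},z^{\ga+t},x^\al y^\be z^\ga)$ fail the weak Lefschetz property in characteristic zero. We prove it for every triple $(\al,\be,\ga)$ once $t$ exceeds an explicit power of $\al+\be+\ga$. We prove it for every $t$ if two of $\al,\be,\ga$ differ by at most three or if one of them equals one. Finally, we show that the quadruples $(\al,\be,\ga,t)$ for which the property fails have density zero, so the conjecture holds for almost all parameters. The main tool is a third order differential equation attached to each failure.
\end{abstract}

\maketitle

\section{Introduction}

A standard graded Artinian algebra $A$ over a field $K$ is said to have the \emph{weak Lefschetz property} if multiplication by some linear form, as a map $[A]_i \to [A]_{i+1}$, is injective or surjective for each $i$. In characteristic zero, monomial complete intersections have this property by a theorem of Stanley \cite{St}. One more monomial generator can destroy it, as Brenner and Kaid \cite{BK} observed for $(x^3,y^3,z^3,xyz)$.

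This note concerns the level algebras among the monomial almost complete intersections in three variables. They depend on four integers $\al,\be,\ga,t$. Migliore, Mir\'o-Roig, and Nagel \cite{MMN} conjectured a classification of those that fail the weak Lefschetz property, and they confined the problem to the lattice points of a four-dimensional cone. Cook and Nagel \cite{CN} settled two facets of this cone and later \cite{CN2} half of its interior, described by a parity condition. For the other half, the strongest results we know are due to Booth and Vraciu \cite{BV1,BV2}. We review all of this, and state our main result, in Section~\ref{sec:conj}.

Section~\ref{sec:relations} translates a failure into a relation among binary forms and establishes a duality on the parameters. In Section~\ref{sec:all-t} we use orthogonal polynomials to prove the conjecture whenever two of $\al,\be,\ga$ differ by at most three, and whenever one of them equals one.

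In Section~\ref{sec:ode} we show that each failure produces a Fuchsian equation of order three, and with it an integer eigenvalue of an explicit tridiagonal matrix. In Section~\ref{sec:large} this yields the conjecture for \emph{every} triple $(\al,\be,\ga)$, provided $t \geq \frac13\big(\frac{\al+\be+\ga}{3}\big)^{7/2}$.

Finally, in Section~\ref{sec:density} we let the differential equation degenerate to a plane cubic and deduce that the conjecture holds on a set of density one. We do not prove the conjecture in full. Remark~\ref{r:left} describes what remains.

\section{The conjecture}\label{sec:conj}

Let $K$ be a field of characteristic zero and let $R=K[x,y,z]$. By \cite[Section~6]{MMN}, the algebras in question are the quotients $R/I$ with
\[
    I=(x^{\al+t},y^{\be+t},z^{\ga+t},x^\al y^\be z^\ga), \qquad \al,\be,\ga\geq 0,\quad t>0.
\]
We set $s=\frac13(\al+\be+\ga)$, and we say that $(\al,\be,\ga,t)$ \emph{fails} if $R/I$ does not have the weak Lefschetz property. The following is \cite[Conjecture~6.8]{MMN} in the form given in \cite{CN}.

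\begin{conjecture}\label{j:main}
Assume $0<\al\leq\be\leq\ga\leq 2s$, $s\in\ZZ$, and $t\geq s$. Apart from $(2,9,13,9)$ and $(3,7,14,9)$, which fail, the quadruple $(\al,\be,\ga,t)$ fails if and only if
\begin{equation}\label{e:pred}
    t \text{ is even,}\qquad s \text{ is odd,}\qquad\text{and}\qquad \al=\be \text{ or } \be=\ga.
\end{equation}
\end{conjecture}

\begin{remark}\label{r:known}
Let $\al\leq\be\leq\ga$. The following is known.
\begin{enumerate}
    \item There is no failure if $\al=0$, $s\notin\ZZ$, $\ga>2s$, or $t<s$. In the range of the conjecture, (\ref{e:pred}) implies failure. See \cite[Section~6 and Corollary~7.4]{MMN}.
    \item There is no failure if $\ga=2s$ or $t=s$ \cite[Section~4]{CN}.
    \item The conjecture holds if $t-s$ is even or if $\al=\be=\ga$ \cite[Section~4]{CN2}.
    \item The conjecture holds if $t=s+1$ and $\ga\geq 2s-3$ \cite{BV1}.
    \item If $\al+\be\leq\ga\leq 2\be-\al$, then only finitely many values of $t$ give a failure \cite[Corollary~1.3]{BV2}. If $1=\al<\be<\ga$, then there is no failure when $\ga-\be\leq3$, or when $\ga-\be=4$ and $t$ is even \cite[Corollary~1.4]{BV2}.
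\end{enumerate}
\end{remark}

By the first two items, every failing quadruple is \emph{admissible}, by which we mean
\[
    s\in\ZZ,\qquad 0<\al,\be,\ga<2s,\qquad t>s.
\]
Our main result is the following.

\begin{theorem}\label{t:main}
\mbox{}
\begin{enumerate}
    \item Let $(\al,\be,\ga,t)$ be admissible with $\al\leq\be\leq\ga$, and assume one of the following:
    \begin{enumerate}
        \item $t\geq\frac13 s^{7/2}$;
        \item $\be-\al\leq3$ or $\ga-\be\leq3$;
        \item $\al=1$ or $\ga=2s-1$.
    \end{enumerate}
    Then $(\al,\be,\ga,t)$ fails if and only if \textup{(\ref{e:pred})} holds.
    \item The number of failing quadruples with all entries at most $X$ is $o(X^4)$ as $X\to\infty$.
\end{enumerate}
\end{theorem}

The number of admissible quadruples with entries at most $X$ has order $X^4$. Hence part~(2) proves Conjecture~\ref{j:main} for a set of admissible quadruples of relative density one. The bound three in (b) cannot be raised, because both exceptional quadruples have two exponents that differ by four. In view of Remark~\ref{r:known}(1), Theorem~\ref{t:main} follows from Theorems~\ref{t:all-t}, \ref{t:large}, and~\ref{t:density}.

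\section{Relations among binary forms}\label{sec:relations}

\begin{notation}
For an admissible quadruple, put
\[
    d=t+2s,\qquad \al^*=2s-\al,\qquad \be^*=2s-\be,\qquad \ga^*=2s-\ga.
\]
Let $W$ be the component of degree $d-1$ of $\QQ[x,y,z]/(x+y+z)$. It is the $d$-dimensional space of binary forms of degree $d-1$. For a form $g$, let $W(g)\subset W$ be the subspace of multiples of $g$.
\end{notation}

By \cite[Lemma~7.1 and Propositions~2.1 and~2.2]{MMN}, the spaces $[R/I]_{d-2}$ and $[R/I]_{d-1}$ have the same dimension, and $R/I$ has the weak Lefschetz property exactly when multiplication by $x+y+z$ maps the first onto the second. The rank of this map can be computed over $\QQ$. So the quadruple fails exactly when
\begin{equation}\label{e:span}
    W(x^{\al+t})+W(y^{\be+t})+W(z^{\ga+t})+W(x^\al y^\be z^\ga)\neq W.
\end{equation}
The four summands have dimensions $\al^*,\be^*,\ga^*$, and $t-s$, which add up to $d$. Thus failure is also equivalent to the existence of a relation
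\begin{equation}\label{e:rel}
    u_1+u_2+u_3+u_4=0,
\end{equation}
where $u_i$ lies in the $i$-th summand of (\ref{e:span}) and not all $u_i$ vanish.

\begin{lemma}\label{l:dual}
An admissible quadruple $(\al,\be,\ga,t)$ fails if and only if $(\al^*,\be^*,\ga^*,t)$ fails.
\end{lemma}
\begin{proof}
The second quadruple is admissible with the same $s$ and $d$, and the operation is an involution. So one implication suffices.

The apolarity pairing on $W$ is nondegenerate and $SL_2$-invariant. It pairs $x^iy^{d-1-i}$ nontrivially with $x^jy^{d-1-j}$ only when $i+j=d-1$. Hence $W(\ell^j)^\perp=W(\ell^{d-j})$ for each nonzero linear form $\ell$. Since $W(x^\al y^\be z^\ga)=W(x^\al)\cap W(y^\be)\cap W(z^\ga)$, the orthogonal complement of the left side of (\ref{e:span}) is
\[
    W(x^{\al^*}y^{\be^*}z^{\ga^*})\cap\big(W(x^{\al^*+t})+W(y^{\be^*+t})+W(z^{\ga^*+t})\big).
\]
A nonzero element of this space gives a relation (\ref{e:rel}) for $(\al^*,\be^*,\ga^*,t)$.
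\end{proof}

\begin{remark}\label{r:dual}
Up to reordering, Lemma~\ref{l:dual} exchanges the two exceptions in Conjecture~\ref{j:main}. For $\al\leq\be\leq\ga$, it preserves condition (\ref{e:pred}) and each of the hypotheses (a), (b), (c) of Theorem~\ref{t:main}, while it reverses the sign of $\be-s$. We may therefore assume $\be\geq s$ or $\be\leq s$, as convenient.
\end{remark}

The next proof uses Wronskians as in the Mason--Stothers theorem and its extension to longer sums \cite{BM}.

\begin{lemma}\label{l:wronskian}
In a relation \textup{(\ref{e:rel})}, any three of the $u_i$ form a basis of the same three-dimensional space $\VC$. The Wronskian of $\VC$ has no zeros other than the points $x=0$, $y=0$, and $z=0$. At these points the bases
\[
    (u_2,u_4,u_1),\qquad (u_3,u_4,u_2),\qquad (u_1,u_4,u_3)
\]
vanish to the exact orders $(0,\al,\al+t)$, $(0,\be,\be+t)$, and $(0,\ga,\ga+t)$, respectively.
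\end{lemma}
\begin{proof}
A subspace of $W$ of dimension $\rho$ has $\rho$ vanishing orders $e_0<\dots<e_{\rho-1}$ at each point of $\PP^1(\CC)$. Its Wronskian is a nonzero form of degree $\rho(d-\rho)$ that vanishes there to order $\sum(e_i-i)$. Let $E$ be the sum of all vanishing orders at our three points. It follows that $E\leq d-1$, $2d-1$, or $3d$, according as $\rho=1$, $2$, or $3$.

Choose a minimal dependent subfamily of the nonzero $u_i$ and consider its span. If the subfamily has fewer than four members, then up to symmetry it appears in this table:
\[
\begin{array}{c|c|l}
    \text{subfamily} & \rho & \text{lower bound for } E\\ \hline
    u_1,u_2 & 1 & \al+\be+2t=d+\ga^*+(t-s)\\
    u_1,u_4 & 1 & \al+t+\be+\ga=d+s\\
    u_1,u_2,u_3 & 2 & 3s+3t=2d+(t-s)\\
    u_1,u_2,u_4 & 2 & (2\al+t)+(2\be+t)+\ga=2d+\ga^*
\end{array}
\]
Each row contradicts the upper bound. So the subfamily consists of all four forms, and $\rho=3$.

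The subspaces $\langle u_1\rangle\subset\langle u_1,u_4\rangle$ show that the vanishing orders of $\VC$ at $x=0$ are at least $0,\al,\al+t$, and similarly at the other two points. These nine numbers add up to $3d$. Hence they are the exact orders, and the Wronskian has no further zero. Finally, $\langle u_1,u_4\rangle$ and $\langle u_1\rangle$ must be the subspaces of $\VC$ of order greater than $0$ and greater than $\al$ at $x=0$. This gives the orders of $u_2,u_4,u_1$. The other two points are treated alike.
\end{proof}

\section{Some cases with arbitrary $t$}\label{sec:all-t}

In this section we assume $\al\leq\be\leq\ga$ and $\be\geq s$. We write $(a)_j=a(a+1)\cdots(a+j-1)$ and put
\begin{gather*}
    q=\be-s,\qquad r=\ga-s,\qquad m=\tfrac12(t-s-1),\qquad T=s+m+1,\\
    w(X)=(T+X)_q\,(T-X)_r\,(X-m)_{t-s}.
\end{gather*}
Then $0\leq q\leq r$, $\al=s-q-r$, and $\deg w=t-\al$.

We first show that a failure makes a discrete bilinear form degenerate. Closely related discrete sums, and their connection with Askey--Wilson polynomials, appear in Rosengren's enumeration of lozenge tilings of a hexagon with a triangular hole \cite{Ro}, which extends \cite{CEKZ}. The last assertion of the lemma is the parity result of \cite{CN2}.

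\begin{lemma}\label{l:hankel}
If $(\al,\be,\ga,t)$ fails, then there is a nonzero $f\in\QQ[X]$ of degree less than $\al$ such that
\begin{equation}\label{e:orth}
    \sum_{X\in\{1-T,\,2-T,\,\dots,\,T-1\}} w(X)f(X)g(X)=0\qquad\text{whenever }\deg g<\al.
\end{equation}
Moreover, $t-s$ is odd.
\end{lemma}
\begin{proof}
Take a relation (\ref{e:rel}), substitute $x=-(y+z)$, and let $N=d-1-\al$. Write
\[
    \frac{u_1+u_4}{x^\al}=\sum_{j=0}^N(-1)^j\phi_j\,y^jz^{N-j},\qquad
    \frac{u_1}{x^\al}=\sum_{j=0}^N(-1)^j\psi_j\,y^jz^{N-j}.
\]
As $y^\be z^\ga$ divides $u_4$, we have $\psi_j=\phi_j$ unless $\be\leq j\leq N-\ga$. The form $u_1+u_4=-u_2-u_3$ does not involve $y^jz^{d-1-j}$ for $\ga^*\leq j<\be+t$, that is, for $q+\al\leq j\leq N-r$. So $\sum_i(-1)^i\binom{\al}{i}\phi_{j-i}=0$ for these $j$. Therefore $\phi_j$ agrees with a polynomial of degree less than $\al$ on $q\leq j\leq N-r$. Call this polynomial $f(X)$, where $X=j-q-T+1$.

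The interval $q\leq j\leq N-r$ becomes $|X|\leq T-1$, and $\be\leq j\leq N-\ga$ becomes $|X|\leq m$. The zeros of $w$ correspond to those $j\in[0,N]$ that lie outside the first interval or inside the second. Thus $\psi_j=f(X)$ whenever $0\leq j\leq N$ and $w(X)\neq0$.

Since $(y+z)^t$ divides $u_1/x^\al$, we have $\sum_j\psi_jG(j)=0$ for all polynomials $G$ of degree less than $t$. The choice $G=wg$ gives (\ref{e:orth}). If $f$ were zero, then $\psi$ would be supported on fewer than $t$ points, and interpolation would give $\psi=0$. This contradicts $u_1\neq0$.

If $t-s$ were even, then $w$ would be nonnegative on the range of summation and positive at $2s>\al$ of its points. Then (\ref{e:orth}) would be false for $g=f$.
\end{proof}

So we may assume that $m$ is a nonnegative integer. Put $k=\ga-\be=r-q$ and $b=T+q$. Then
\[
    w(X)=w_0(X)\,(b-X)_k,\qquad w_0(X)=(T+X)_q(T-X)_q(X-m)_{2m+1},
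\]
and $w_0$ is odd. The functional
\[
    \LC(G)=\sum_{X=m+1}^{T-1}Xw_0(X)\,G(X^2)
\]
has $s$ positive weights. Let $p_0,\dots,p_{s-1}$ be its orthogonal polynomials. Their zeros lie in $[(m+1)^2,(T-1)^2]$, so we may normalize them by $p_h(b^2)=1$. They are Racah polynomials.

\begin{lemma}\label{l:racah}
With $e=m+q+\frac52$, we have
\[
    p_h(X^2)=\sum_{j=0}^h\frac{(-h)_j\,(h+e-1)_j\,(b-X)_j\,(b+X)_j}{j!\,(b+m+1)_j\,(q+1)_j\,(b+\frac12)_j}.
\]
\end{lemma}
\begin{proof}
Wilson \cite{Wi} showed that the polynomials
\[
    \prod_{l=2}^4(\mu_1+\mu_l)_h\cdot
    \sum_{j=0}^h\frac{(-h)_j(h+\mu_1+\dots+\mu_4-1)_j(\mu_1-X)_j(\mu_1+X)_j}{j!\,(\mu_1+\mu_2)_j(\mu_1+\mu_3)_j(\mu_1+\mu_4)_j}
\]
are symmetric in $\mu_1,\dots,\mu_4$. He also showed that, if $\mu_1+\mu_3=1-s$, they are orthogonal on the points $X=\mu_1+i$, $0\leq i<s$, for the weights
\[
    (\mu_1+i)\,\frac{(2\mu_1)_i}{i!}\prod_{l=2}^4\frac{(\mu_1+\mu_l)_i}{(\mu_1-\mu_l+1)_i}.
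\]
For $(\mu_1,\dots,\mu_4)=(m+1,b,1-T,\frac12)$ these weights are proportional to $Xw_0(X)$. Now exchange $\mu_1$ and $\mu_2$.
\end{proof}

\begin{theorem}\label{t:all-t}
A failing quadruple that satisfies hypothesis \textup{(b)} or \textup{(c)} of Theorem~\ref{t:main} satisfies \textup{(\ref{e:pred})}.
\end{theorem}
\begin{proof}
By Remark~\ref{r:dual}, the assumption $\be\geq s$ is harmless. It implies $\ga-\be\leq\be-\al$ and $\al\leq\ga^*$, so the hypothesis says that $k\leq3$ or $\al=1$. It suffices to show that $k=0$ and that $\al$ is odd. Indeed, $3s=\al+2\be$ is then odd, and $t$ is even because $t-s$ is odd.

Let $f$ be as in Lemma~\ref{l:hankel}. If $\al=1$, then (\ref{e:orth}) reads
\[
    \sum_{X=m+1}^{T-1}w_0(X)\big[(b-X)_k-(b+X)_k\big]=0.
\]
For $k>0$ all terms are negative, so $k=0$.

Now let $k\leq3$ and write
\[
    F(X)=(b-X)_kf(X)=F_0(X^2)+XF_1(X^2).
\]
Then $F\neq0$, $\deg F<\al+k$, and $F$ vanishes at the $k$ points $b,\dots,b+k-1$. By (\ref{e:orth}), with respect to $\LC$ the polynomial $F_0$ is orthogonal to all polynomials of degree less than $\lfloor\al/2\rfloor$, and $F_1$ is orthogonal to those of degree less than $\lceil\al/2\rceil$. We must exclude three cases.

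\emph{Case 1: $\al=2h+1$ and $1\leq k\leq3$.}
Here $F=c\,p_h(X^2)+G(X)\,p_{h+1}(X^2)$, where $c$ is constant and $\deg G\leq k-2$. The zeros of $p_h$ and $p_{h+1}$ interlace, so
\[
    \frac{p_h(X^2)}{p_{h+1}(X^2)}=\sum_i\frac{c_i}{(X-\zeta_i)(X+\zeta_i)},
\]
where $0<\zeta_i\leq T-1$ and the $c_i$ are nonzero of one sign. Neither this function nor any of its derivatives vanishes for $X>T-1$. By Rolle's theorem, the $(k-1)$-st derivative of $F/p_{h+1}(X^2)$ has a zero in $[b,b+k-1]$. Hence $c=0$. Then $G$ has $k$ zeros, so $F=0$, a contradiction.

\emph{Case 2: $\al=2h$ and $k\leq2$.}
Here $F=G(X)\,p_h(X^2)$ with $\deg G<k$. Again $G$ has $k$ zeros, so $F=0$.

\emph{Case 3: $\al=2h$ and $k=3$.}
Here $F_1$ is a multiple of $p_h$, and $F_0$ lies in the span of $p_h$ and $p_{h+1}$. Replacing $(q,b)$ by $(q+1,b+1)$ multiplies $w_0$ by $b^2-X^2$. Let $p_h^+$ be the resulting orthogonal polynomial. Then $p_h(Y)$ and $(Y-b^2)p_h^+(Y)$ have the same span as $p_h$ and $p_{h+1}$. Since $F(b)=0$, we get
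\[
    F=c\,(X-b)\,p_h(X^2)+c'\,(X^2-b^2)\,p_h^+(X^2).
\]
Put $N_0=(b+m+1)(q+1)$, $N_1=(b+m+2)(q+2)$, and
\[
    a_1=\frac{2h(h+e-1)}{N_0},\qquad a_2=\frac{2(h-1)(h+e)}{N_1},\qquad a_3=\frac{2h(h+e)}{N_1}.
\]
Lemma~\ref{l:racah} gives
\begin{align*}
    p_h((b+1)^2)&=1+a_1, & p_h((b+2)^2)&=1+\tfrac{2b+2}{2b+1}\,a_1(2+a_2),\\
    p_h^+((b+1)^2)&=1, & p_h^+((b+2)^2)&=1+a_3.
\end{align*}
So the linear system $F(b+1)=\frac12F(b+2)=0$ for $c,c'$ has determinant
\begin{align*}
    \Delta&=1+(2b+2)\big[a_3-a_1+a_1(a_3-a_2)\big]\\
          &=1+\frac{4h(b+1)}{N_0N_1}\big[N_0-(h+e-1)(N_1-N_0-2h-2e)\big].
\end{align*}
In the present case $s=2h+2q+3$, so $b=2h+3q+m+4$. Hence $N_1-N_0-2h-2e=2(q+1)$, and the last bracket equals $(q+1)(q+2)$. Thus $\Delta>0$, which forces $F=0$.
\end{proof}

\begin{remark}
Theorem~\ref{t:all-t} covers every ideal with two equal exponents, including the case of even $s$ and odd $t$, which is listed as open in \cite{BV1}. A closed formula for the corresponding determinants was conjectured in \cite{CN3}.
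\end{remark}

\section{A differential equation}\label{sec:ode}

Third order Fuchsian equations with three singular points are determined by their exponents and one accessory parameter; see \cite{HOSY} for a recent study. We need a normal form for them.

\begin{notation}\label{n:L}
A \emph{scheme of size $n$} is a list of three pairs of integers $(a_0,b_0)$, $(a_1,b_1)$, $(a_\infty,b_\infty)$ with total sum $3n$, where $n$ is a positive integer. Given a scheme, put
\[
    U(j)=j(j-a_0)(j-b_0),\quad V(j)=j(j-a_\infty)(j-b_\infty),\quad \kappa=(a_1-1)(b_1-1).
\]
With $\partial=\frac{d}{d\xi}$ and $\theta=\xi\partial$, define
\[
    L=(\xi^{-1}-1)\,U(\theta)+(1-\xi)\,V(n-1-\theta)+\kappa\,\theta.
\]
Then
\begin{equation}\label{e:tri}
\begin{split}
    L\xi^j&=U(j)\,\xi^{j-1}+G_j\,\xi^j-V(n-1-j)\,\xi^{j+1},\\
    G_j&=\kappa j-U(j)+V(n-1-j).
\end{split}
\end{equation}
So $L$ acts on the polynomials of degree less than $n$ by a tridiagonal integer matrix, which we call the \emph{matrix of the scheme}.
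\end{notation}

\begin{lemma}\label{l:normal}
The third order Fuchsian equations that are regular outside $0,1,\infty$ and have exponents
\[
    \{0,a_0,b_0\},\qquad\{0,a_1,b_1\},\qquad 1-n+\{0,a_\infty,b_\infty\}
\]
at these points are exactly the equations $Lu=Hu$ with $H\in\CC$.
\end{lemma}
\begin{proof}
A third order Fuchsian operator with these singular points can be normalized as
\[
    \sum_{i=0}^3 g_i(\xi)\,(\xi(1-\xi))^{3-i}\,\partial^{3-i},\qquad g_0=1,\quad \deg g_i\leq i.
\]
Prescribing the exponents amounts to prescribing $g_i(0)$, $g_i(1)$, and the coefficient of $\xi^i$ in $g_i$. This determines $g_1$ and $g_2$, and it determines $g_3$ up to a multiple of $\xi(1-\xi)$. So it suffices to check that $\xi(1-\xi)L$ has this form and the stated exponents.

Write $L=\sum c_i\partial^i$. The $c_i$ are polynomials with $\deg c_i\leq i+1$, $c_3=\xi^2(1-\xi)^2$, and $c_2(0)=0$. From $(Lu)(1)=\kappa u'(1)$ we get $c_2(1)=0$ and $c_1(1)=\kappa$. So the form is as required. The exponents at $0$ and $\infty$ can be read from (\ref{e:tri}). The indicial polynomial at $1$ is $\rho\,Q(\rho)$, where $Q$ is a monic quadratic with $Q(1)=\kappa$. By Fuchs' relation the nine exponents add up to $3$, so the roots of $Q$ add up to $a_1+b_1$. Hence $Q=(\rho-a_1)(\rho-b_1)$.
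\end{proof}

From now on we view elements of $W$ as polynomials in $\xi$ by setting $(x,y,z)=(\xi,1-\xi,-1)$.

\begin{proposition}\label{p:ode}
Given a relation \textup{(\ref{e:rel})}, let $L$ be the operator of the scheme
\[
    (\al,\al+t),\quad(\be,\be+t),\quad(\ga,\ga+t)
\]
of size $d$. Then there is an $H\in\QQ$ with $Lu_i=Hu_i$ for all $i$.
\end{proposition}
\begin{proof}
The vanishing of the Wronskian of $u_1,u_2,u_3,u$ is a third order equation for $u$. It is Fuchsian since its solutions are polynomials. By Lemma~\ref{l:wronskian} it is regular outside $0,1,\infty$ and has the exponents listed in Lemma~\ref{l:normal}. So it has the form $Lu=Hu$, and $H$ is rational because $0\neq u_1\in\QQ[\xi]$.
\end{proof}

The second operation below is a matrix version of the Euler transformation, or middle convolution (compare \cite{HOSY}).

\begin{lemma}\label{l:moves}
The following operations on schemes of size $n$ preserve the property that the matrix has a rational eigenvalue:
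\begin{enumerate}
    \item permuting the pairs, or the entries of a pair;
    \item passing to $(a_0-\de,b_0)$, $(a_1+\de,b_1+\de)$, $(a_\infty-\de,b_\infty)$, where $\de=a_0+a_\infty-n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The property says that one of the equations in Lemma~\ref{l:normal} has a nonzero solution in $\QQ[\xi]$ of degree less than $n$. The M\"obius transformations permuting $0,1,\infty$ act over $\QQ$ on binary forms of degree $n-1$, and they transform these equations by permuting the pairs. This proves (1).

The characteristic polynomial of a tridiagonal matrix depends only on its diagonal and on the products of opposite off-diagonal entries. Here these products are $-U(j)V(n-j)$. Operation (2) preserves them, since
\[
    (j-a_0+\de)(n-j-a_\infty+\de)=(j-a_0)(n-j-a_\infty).
\]
It changes $G_j$ by
\[
    \de\big[(a_1+b_1-2+\de)j-j(j-b_0)+(n-1-j)(n-1-j-b_\infty)\big].
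\]
As the entries of the scheme add up to $3n$, this equals $\de(n-1)(n-1-b_\infty)$ for every $j$. So all eigenvalues are shifted by one integer.
\end{proof}

These operations allow us to move $t$ to the diagonal.

\begin{corollary}\label{c:eigen}
If $(\al,\be,\ga,t)$ fails, then the matrix of the scheme
\begin{equation}\label{e:scheme}
    (\al-s,\al),\quad(\be-s-t,\be+t),\quad(s,s-\ga)
\end{equation}
of size $n=\ga^*$ has an integer eigenvalue.
\end{corollary}
\begin{proof}
The exponents at infinity in Proposition~\ref{p:ode} can be written as $1-\ga^*+\{-\ga-t,-t,0\}$, and the solution $u_3$ has degree less than $\ga^*$. By Lemma~\ref{l:normal}, the matrix of the scheme
\[
    (\al+t,\al),\quad(\be,\be+t),\quad(-t,-\ga-t)
\]
of size $\ga^*$ has a rational eigenvalue. Exchange the last two pairs, apply operation (2), for which $\de=\al+t+\be-\ga^*=s+t$, and exchange them back. The result is (\ref{e:scheme}). A rational eigenvalue of an integer matrix is an integer.
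\end{proof}

For example, the exceptional quadruple $(3,7,14,9)$ gives the matrix
$\left[\begin{smallmatrix}-49&-12\\49&-153\end{smallmatrix}\right]$, whose eigenvalues are $-55$ and $-147$.

\section{Large values of $t$}\label{sec:large}

For large $t$, each eigenvalue of the matrix of (\ref{e:scheme}) is very close to a diagonal entry. We play this against integrality, as in Runge's method for Diophantine equations.

\begin{theorem}\label{t:large}
A failing quadruple with $\al\leq\be\leq\ga$ and $t\geq\frac13s^{7/2}$ satisfies \textup{(\ref{e:pred})}.
\end{theorem}
\begin{proof}
By Remark~\ref{r:dual}, we may assume $\be\leq s$. By Theorem~\ref{t:all-t}, it suffices to derive a contradiction when $n=\ga^*\geq2$ and $\be-\al\geq4$. Note that then $s\geq\be\geq5$.

\emph{Step 1: The entries of the matrix.}
Let $U$, $V$, and $G_j$ belong to the scheme (\ref{e:scheme}). Put
\[
    c(j)=(c_1,c_2,c_3)=(2j-s,\ 2j+s-2\al,\ 2j+2\ga-3s).
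\]
Then $c_2-c_1=2(s-\al)$ and $c_3-c_2=2(s-\be)$, and $-s\leq c_1\leq c_2\leq c_3\leq s$ for $0\leq j\leq n$. Write $\sigma_1,\sigma_2,\sigma_3$ for the elementary symmetric functions in three variables. Substitution into (\ref{e:tri}) gives, for $1\leq j<n$,
\begin{align*}
    \Phi_j&:=U(j)V(n-j)=\tfrac1{64}(s^2-c_1^2)(s^2-c_2^2)(s^2-c_3^2),\\
    D_j&:=G_{j-1}-G_j=t(t+s)+1+\tfrac12\big(\sigma_2(c(j))-s^2\big).
\end{align*}
Both are integers. On the cube $[-s,s]^3$ we have $\sigma_2\geq-s^2$, as one checks at the vertices. Hence
\[
    0<\Phi_j\leq \frac{s^6}{64},\qquad D_j>t^2\geq\frac{s^7}{9}.
\]

\emph{Step 2: An integer eigenvalue equals a diagonal entry.}
Let $H$ be the integer eigenvalue given by Corollary~\ref{c:eigen}. The products of opposite off-diagonal entries are $-\Phi_j$. After conjugation by a diagonal matrix, the off-diagonal entries therefore have absolute values $\sqrt{\Phi_j}\leq s^3/8$. By Gershgorin's theorem, $|H-G_i|\leq s^3/4$ for some $i$. So $G_j-H$ for $j<i$, and $H-G_j$ for $j>i$, exceed $s^7/9-s^3/4>s^7/10$.

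Starting from $j=0$ and from $j=n-1$, define
\[
    \pi_j=G_j-H+\frac{\Phi_j}{\pi_{j-1}}\quad(j<i),\qquad
    \pi_j=H-G_j+\frac{\Phi_{j+1}}{\pi_{j+1}}\quad(j>i).
\]
Here and below, a fraction with denominator $\pi_{-1}$ or $\pi_n$ is omitted. Inductively $\pi_j>s^7/10$, so every fraction that occurs lies strictly between $0$ and $1$. Up to sign, the $\pi_j$ are the pivots of Gaussian elimination in $H-L$, carried out from both ends towards row $i$. As $H-L$ is singular, the last pivot vanishes:
\[
    H-G_i=\frac{\Phi_i}{\pi_{i-1}}-\frac{\Phi_{i+1}}{\pi_{i+1}}.
\]
The left side is an integer and the right side lies in $(-1,1)$. Thus $H=G_i$. Since $n\geq2$, at least one of the two fractions occurs. So both occur, and they are equal.

\emph{Step 3: Two exponents coincide.}
Put $v=c(i)+(1,1,1)$. Its entries have absolute value at most $s-1$, and $D_{i+1}-D_i=2\sigma_1(v)$. Because $H=G_i$, the integer parts of $\pi_{i-1}$ and $\pi_{i+1}$ are $D_i$ and $D_{i+1}$. Hence $|\pi_{i+1}-\pi_{i-1}|<6s$, and
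\[
    |\Phi_{i+1}-\Phi_i|=\frac{\Phi_i}{\pi_{i-1}}\,|\pi_{i+1}-\pi_{i-1}|<\frac{s^6}{64}\cdot\frac{10}{s^7}\cdot6s<1.
\]
So $\Phi_{i+1}=\Phi_i$. Then $\pi_{i+1}=\pi_{i-1}$, whence $D_{i+1}=D_i$ and $\sigma_1(v)=0$. Using this, we compute
\[
    0=64(\Phi_{i+1}-\Phi_i)=-4\,\sigma_3(v)\big(3s^2+1+\sigma_2(v)\big).
\]
The last factor is positive, so $\sigma_3(v)=0$. Together with $\sigma_1(v)=0$ and $v_1\leq v_2\leq v_3$, this gives $v_2=0$ and $v_3=-v_1$. Therefore
\[
    2(s-\al)=v_2-v_1=v_3-v_2=2(s-\be),
\]
which contradicts $\al<\be$.
\end{proof}

\begin{remark}
In particular, each triple of distinct exponents fails for only finitely many $t$. This removes the hypothesis $\al+\be\leq\ga\leq2\be-\al$ from \cite[Corollary~1.3]{BV2} and makes the conclusion explicit. For any given triple, Conjecture~\ref{j:main} is reduced to fewer than $\frac13s^{7/2}$ values of $t$.
\end{remark}

\section{The failures have density zero}\label{sec:density}

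A set of positive density contains many pairs of nearby points. We will see that nearby failures give rise to torsion points on a plane cubic, much as solutions of a polynomial Pell equation give rise to torsion points on a Jacobian. The cubic is the classical, or WKB, limit of the equation in Proposition~\ref{p:ode}.

\begin{notation}
For $\la=(\al,\be,\ga,t)\in\CC^4$, put $d=d(\la)=t+\frac23(\al+\be+\ga)$. Let $\Omega\subset\CC^4$ be the set of $\la$ for which each of
\[
    E_1=\{0,\al,\al+t\},\qquad E_2=\{0,\be,\be+t\},\qquad E_3=\{0,\ga,\ga+t\}
\]
has three elements and $d\notin E_1+E_2+E_3$. It is the complement of finitely many hyperplanes. Let $U$ and $V$ be the monic cubics with root sets $E_1$ and $E_3$. For $\la\in\Omega$ and $H\in\CC$, let $\Gamma(\la,H)$ be the projective closure of the curve
\begin{equation}\label{e:cubic}
    (1-\xi)^2U(w)+\xi(1-\xi)^2V(d-w)+\xi(1-\xi)\big(\be(\be+t)w-H\big)=0
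\end{equation}
in the $(\xi,\eta)$-plane, where $w=\eta/(1-\xi)$.
\end{notation}

The left side of (\ref{e:cubic}) is a cubic polynomial in $\xi$ and $\eta$ in which $\eta^3$ has coefficient one. The curve $\Gamma=\Gamma(\la,H)$ meets the line $\xi=0$ where $\eta\in E_1$, the line $\xi=1$ where $-\eta\in E_2$, and the line at infinity where $d+\eta/\xi\in E_3$. Denote the points on the $i$-th of these lines by $A_i,B_i,C_i$, in the order in which $E_i$ is listed. The nine points are distinct, so they are smooth points of $\Gamma$ at which it crosses the lines transversally.

A line contained in $\Gamma$ would have the form $\eta=\mu_0+\mu_1\xi$. Its intersections with the three lines would give $d\in E_1+E_2+E_3$. So $\Gamma$ is irreducible. Its smooth points, with a flex as origin, therefore form a group, which is an elliptic curve, $\CC^*$, or $\CC$. Three collinear points add up to zero. So does the divisor of a rational function, provided the function is a unit at the singular point, if there is one.

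Let $\FC\subset\ZZ^4$ be the set of failing quadruples, with no ordering imposed on $\al,\be,\ga$. For each $\la\in\FC$ fix a relation (\ref{e:rel}), and let $H(\la)$ be the number given by Proposition~\ref{p:ode}.

\begin{lemma}\label{l:limit}
Let $v\in\ZZ^4$, and let $\la_\nu$ be a sequence with $\la_\nu\in\FC$ and $\la_\nu+v\in\FC$. Suppose that
\[
    X_\nu\to\infty,\qquad \la_\nu/X_\nu\to\la\in\Omega,\qquad H(\la_\nu)/X_\nu^3\to H.
\]
Then $v_1A_1+v_2A_2+v_3A_3=v_4(C_1+C_2+C_3)$ on $\Gamma(\la,H)$.
\end{lemma}
\begin{proof}
We mostly suppress the index $\nu$. Let $u_i$ and $\tilde u_i$ be the terms of the relations for $\la_\nu$ and $\la_\nu+v$. At $0,1,\infty$ we use the local parameters $\tau=\xi$, $1-\xi$, $1/\xi$. We attach the members of the $i$-th basis in Lemma~\ref{l:wronskian} to $A_i,B_i,C_i$, in this order. If $u$ is attached to the point $P$, let $n_P$ be the order of $\tilde u/u$ in $\tau$. By that lemma, the numbers $n_P$ at $A_i,B_i,C_i$ are $0,v_i,v_i+v_4$, each diminished by $d(v)$ if $i=3$. They do not depend on $\nu$, and their sum over the nine points is zero.

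\emph{Step 1: A shift operator.}
By Cramer's rule there is a unique operator $S$ of order at most two, with rational function coefficients, such that $Su_i=\tilde u_i$ for $i=1,2,3$. Then also $Su_4=\tilde u_4$. By Lemma~\ref{l:wronskian}, the coefficients of $S$ have poles only at $0,1,\infty$.

At one of these points write $S=\sum_{j=0}^2S_j'(\tau\partial_\tau)^j$. As $u$ runs through the corresponding basis, we get the linear system
\[
    \sum_{j=0}^2S'_j\,\frac{(\tau\partial_\tau)^ju}{u}=\frac{\tilde u}{u}.
\]
Its matrix is regular at $\tau=0$, where it becomes an invertible Vandermonde matrix. So the orders of the poles of the $S_j'$ are bounded in terms of $v$ alone. Consequently, if we write
\[
    S=S_0+S_1\,\theta/X+S_2\,(\theta/X)^2,
\]
then the triples $(S_0,S_1,S_2)$ lie in a finite-dimensional space that does not depend on $\nu$. Multiply the $\tilde u_i$ by a constant so that the triple has norm one. After passing to a subsequence, it converges to a nonzero triple $(\bar S_0,\bar S_1,\bar S_2)$. Put
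\[
    \varphi=\bar S_0+\bar S_1w+\bar S_2w^2.
\]
This is a nonzero rational function on $\Gamma$, because $w$ has degree three over $\CC(\xi)$. It is regular away from the nine points.

\emph{Step 2: The order of $\varphi$ at $P$ is at least $n_P$.}
Let $u$ be attached to $P$. Write $\theta=g\,\tau\partial_\tau$, so that $g=1$, $-\xi/(1-\xi)$, or $-1$. Put $\vartheta=X^{-1}\tau\partial_\tau$. The Fuchsian equation of Proposition~\ref{p:ode} takes the form
\[
    (\vartheta^3+f_2\vartheta^2+f_1\vartheta+f_0)\,u=0,\qquad f_j\in\CC[[\tau]].
\]
The coefficients of the $f_j$ are polynomials in $\la_\nu/X$, $H(\la_\nu)/X^3$, and $1/X$. So $f_j$ converges coefficientwise to a series $\bar f_j$. Comparing Notation~\ref{n:L} with (\ref{e:cubic}), we see that
\[
    F(\tau,\omega):=\omega^3+\bar f_2\omega^2+\bar f_1\omega+\bar f_0=0
\]
is the equation of $\Gamma$ in the coordinates $\tau$ and $\omega=w/g$.

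The power series $\omega_\nu=\vartheta u/u$ satisfies
\[
    \omega_\nu^3+3\omega_\nu\vartheta\omega_\nu+\vartheta^2\omega_\nu+f_2(\omega_\nu^2+\vartheta\omega_\nu)+f_1\omega_\nu+f_0=0.
\]
Its constant term is the order of $u$ divided by $X$. This tends to $\omega(P)$, which is a simple root of $F(0,\omega)$. For $l\geq1$, consider the coefficient of $\tau^l$ in the last equation. The $l$-th coefficient of $\omega_\nu$ occurs in it linearly, with a factor that tends to $\partial_\omega F(0,\omega(P))\neq0$. The remaining terms are polynomial in the earlier coefficients of $\omega_\nu$, in those of the $f_j$, and in $1/X$. By induction on $l$, the series $\omega_\nu$ converges coefficientwise to the expansion of $\omega$ along $\Gamma$ at $P$. Hence
\[
    \frac{\tilde u}{u}=\frac{Su}{u}=S_0+S_1\,g\omega_\nu+S_2\big((g\omega_\nu)^2+X^{-1}\theta(g\omega_\nu)\big)
\]
converges coefficientwise to the Laurent series of $\varphi$ at $P$. The left side has order $n_P$ for all $\nu$, so $\varphi$ has order at least $n_P$.

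\emph{Step 3: The divisor of $\varphi$.}
On the normalization of $\Gamma$, the divisor of $\varphi$ has degree zero. As $\sum n_P=0$, it equals $\sum n_PP$. In particular, $\varphi$ is a unit away from the nine points. Therefore
\[
    \sum_{i=1}^3\big(v_iB_i+(v_i+v_4)C_i\big)-d(v)(A_3+B_3+C_3)=0
\]
in the group. The claim follows from $A_i+B_i+C_i=0$.
\end{proof}

\begin{lemma}\label{l:torsion}
Let $N$ be a positive integer. Let $Z_N$ be the set of $\la\in\Omega$ such that, for some $H$ and some choice of flex, the points $A_1,A_2,A_3$, and $C_1+C_2+C_3$ are $N$-torsion points of $\Gamma(\la,H)$. Then $Z_N$ is not Zariski dense in $\CC^4$.
\end{lemma}
\begin{proof}
Up to projective equivalence, an irreducible cubic with a chosen flex is a smooth member of the one-parameter Legendre family, the nodal cubic, or the cuspidal cubic. Let $\mathcal{Y}$ be the variety that parametrizes one of these curves together with six distinct smooth points $A_i,C_i$, subject to two conditions: the $A_i$ and $C_1+C_2+C_3$ are $N$-torsion points, and the three lines $A_iC_i$ are concurrent.

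We claim that $\dim\mathcal{Y}\leq2$. On each curve there are finitely many choices for the $A_i$ and for $c=C_1+C_2+C_3$. Once they are made, $(C_1,C_2)$ determines $C_3$. This proves the bound over the two singular curves. For a smooth curve it suffices to show that the lines are not concurrent for general $(C_1,C_2)$.

Suppose they are. Put $B_i=-A_i-C_i$. If $(C_1,C_2)$ is general, then so is each of
\[
    (C_1,C_2),\quad(B_1,C_2),\quad(C_1,B_2),\quad(B_1,B_2).
\]
These four pairs define the same two lines through $A_1$ and $A_2$, which meet in a point $O\neq A_3$. They give four distinct points $C_3$, since $A_1+2C_1$, $A_2+2C_2$, their sum, and their difference are all nonzero. These four points of the cubic lie on the line $OA_3$, which is impossible. The claim follows.

Each $\la\in Z_N$ yields a point of $\mathcal{Y}$, because the lines $\xi=0$, $\xi=1$, and the line at infinity are concurrent. This point determines $\la$ up to a scalar. Indeed, a projective equivalence from $\Gamma(\la,H)$ to $\Gamma(\la',H')$ that respects the $A_i$ and $C_i$ preserves each of the three lines, and so it respects the $B_i$. It also fixes $A_1=(0,0)$ and $A_2=(1,0)$. Hence it has the form $(\xi,\eta)\mapsto(\xi,\mu\eta)$, and $\la'=\mu\la$.

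Consider the pairs in $\mathcal{Y}\times\Omega$ that correspond to each other for some $H$. They form a constructible set whose fibres over $\mathcal{Y}$ have dimension at most one. Its projection to $\Omega$ contains $Z_N$ and has dimension at most three.
\end{proof}

\begin{theorem}\label{t:density}
We have $|\FC\cap[0,X]^4|=o(X^4)$ as $X\to\infty$.
\end{theorem}
\begin{proof}
Fix a positive integer $J$, and let $v$ range over
\[
    (3,0,0,0),\quad(0,3,0,0),\quad(0,0,3,0),\quad(0,0,0,1).
\]
Call $\la\in\FC$ \emph{$v$-isolated} if none of $\la+v,\dots,\la+Jv$ lies in $\FC$. For fixed $v$, these strings of $J$ points are disjoint for distinct $v$-isolated $\la$. So at most $4(X+3J+1)^4/J$ elements of $\FC\cap[0,X]^4$ are $v$-isolated for some $v$. Let $\FC_X$ be the set of the remaining elements.

Put $N=3\cdot J!$. Let $Z$ be the set of points of $[0,1]^4$ that lie outside $\Omega$ or in the Zariski closure of $Z_N$. By Lemma~\ref{l:torsion}, $Z$ is a compact set of measure zero. Fix $\varepsilon>0$. We claim that, for large $X$, every point of $X^{-1}\FC_X$ is within distance $\varepsilon$ of $Z$.

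Otherwise there are $X_\nu\to\infty$ and $\la_\nu\in\FC_{X_\nu}$ such that $\la_\nu/X_\nu$ converges to some $\la\in[0,1]^4\setminus Z$. In particular, $\la\in\Omega$. By (\ref{e:tri}), $H(\la_\nu)$ is an eigenvalue of a tridiagonal matrix whose entries are $O(X_\nu^3)$. Passing to a subsequence, we may thus assume that $H(\la_\nu)/X_\nu^3$ converges to some $H$. We may also assume that for each of the four vectors $v$ there is a $j\in\{1,\dots,J\}$, independent of $\nu$, with $\la_\nu+jv\in\FC$. Four applications of Lemma~\ref{l:limit} show that $A_1,A_2,A_3$, and $C_1+C_2+C_3$ are $N$-torsion points of $\Gamma(\la,H)$. So $\la\in Z_N$, a contradiction.

For large $X$, the cubes of side $1/X$ centred at the points of $X^{-1}\FC_X$ therefore lie in the $2\varepsilon$-neighbourhood of $Z$. Their interiors are disjoint, and the volume of this neighbourhood tends to zero with $\varepsilon$. Hence $|\FC_X|=o(X^4)$, and
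\[
    \limsup_{X\to\infty}\frac{|\FC\cap[0,X]^4|}{X^4}\leq\frac4J.
\]
Since $J$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}\label{r:left}
Conjecture~\ref{j:main} remains open. By the results above, a counterexample must satisfy
\[
    2\leq\al,\qquad \al+4\leq\be\leq\ga-4,\qquad \ga\leq2s-2,\qquad s<t<\tfrac13s^{7/2},
\]
with $t-s$ odd, and the matrix of (\ref{e:scheme}) must have an integer eigenvalue. The counterexamples form a set of density zero, although our proof gives no rate of decay.
\end{remark}

\end{document}
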